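\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Obs}[Teo]{Remark}
\newtheorem{Exa}[Teo]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\inv}{in}

\begin{document}
\title{On valuations defined by $q$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\in K[x]$ be monic of degree $n$. A value for $q$, together with values for the polynomials of degree smaller than $n$, determines a map on $K[x]$ by taking minima along $q$-expansions. Novacoski gave a sufficient condition for this map to be a valuation. We give a necessary and sufficient one (Theorem \ref{main}), show that its degree bound is optimal, and generalize it to skew polynomial rings. We also prove that every map satisfying the valuation axioms in degree smaller than $n$ extends to a valuation on $K[x]$, and we determine all the polynomials at which the truncation of a given valuation is a valuation.
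\end{abstract}

\maketitle

\section{Introduction}
Key polynomials go back to MacLane \cite{Mac}, who used them to construct, by successive augmentations, the extensions to $K(x)$ of a discrete rank one valuation of a field $K$. Vaqui\'e \cite{Vaq} reached arbitrary valuations by adding limit augmentations. The approach of \cite{DMS} and \cite{NS} runs in the opposite direction: a valuation on $K[x]$ is given, and it is approximated from below by its truncations. The two approaches are compared in \cite{DMS}, \cite{Nov} and \cite{ABFGNR}.

All these constructions rest on one formula. Let $\Gamma$ be an ordered abelian group, put $\Gamma_\infty=\Gamma\cup\{\infty\}$, and write $K[x]_n$ for the space of polynomials of degree smaller than $n$. Fix a monic $q\in K[x]$ of degree $n\geq 1$, an element $\gamma\in\Gamma$ and a map $\mu:K[x]_n\lra\Gamma_\infty$. Each $f\in K[x]$ has a unique \textbf{$q$-expansion} $f=\sum_i f_iq^i$ with $f_i\in K[x]_n$, and we set
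\begin{equation}\label{formula}
\mu'(f)=\min_i\{\mu(f_i)+i\gamma\}.
\end{equation}
The question is when $\mu'$ is a valuation. For a map $\mu$ defined on a subset $S$ of a ring, with $0,1\in S$, the relevant axioms are the following.
\begin{description}
\item[(V1)] $\mu(fg)=\mu(f)+\mu(g)$ whenever $f,g,fg\in S$.
\item[(V2)] $\mu(f+g)\geq\min\{\mu(f),\mu(g)\}$ whenever $f,g,f+g\in S$.
\item[(V3)] $\mu(1)=0$ and $\mu(0)=\infty$.
\end{description}
A map satisfying all three is a \textbf{partial valuation} on $S$, and a \textbf{valuation} if $S$ is the whole ring. Nonzero elements may have value $\infty$.

Theorem 1.1 of Novacoski's paper \cite{Nov} gives a sufficient condition, which covers monomial valuations, ordinary and limit augmentations, and truncations at key polynomials. It assumes that $\mu$ is defined and satisfies \textbf{(V2)} on a multiplicatively closed set containing $K[x]_n$, and that
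\begin{equation}\label{old}
\mu(c)=\mu(fg)=\mu(f)+\mu(g)<\mu(a)+\gamma
\end{equation}
for all nonzero $f,g\in K[x]_n$, where $fg=aq+c$ is the $q$-expansion. This condition is not necessary. For instance, it forces $q$ to be irreducible, whereas the Gauss valuation is given by \eqref{formula} with $q=x^2$ and $\gamma=0$. We replace it by
\begin{equation}\tag{M}\label{M}
\mu(f)+\mu(g)=\min\{\mu(c),\mu(a)+\gamma\},\qquad\mbox{where }fg=aq+c,\ \ a,c\in K[x]_n.
\end{equation}
Since $\mu'$ extends $\mu$, it can only be a valuation if $\mu$ satisfies \textbf{(V2)} and \textbf{(V3)}. The following theorem therefore answers the question completely.

\begin{Teo}\label{main}
Let $q\in K[x]$ be monic of degree $n\geq1$, let $\gamma\in\Gamma$, and let $\mu:K[x]_n\lra\Gamma_\infty$ satisfy \textbf{(V2)} and \textbf{(V3)}. The following are equivalent.
\begin{description}
\item[(a)] The map $\mu'$ is a valuation on $K[x]$.
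\item[(b)] Condition \eqref{M} holds for all $f,g\in K[x]_n$.
\item[(c)] Condition \eqref{M} holds for all $f,g\in K[x]_n$ with $\deg(fg)\leq n$, and
\[
n\mu(f)\leq\deg(f)\,\gamma\quad\mbox{for every monic }f\in K[x]_n.
\]
\end{description}
\end{Teo}

Condition \textbf{(b)} tests the multiplicativity of $\mu'$ on products of degree at most $2n-2$. This bound is optimal: for every $n\geq3$ there is a map $\mu'$ which is multiplicative on all products of degree at most $2n-3$ and is not a valuation (Example \ref{sharp}). The equivalence of \textbf{(a)} and \textbf{(b)} remains true over any commutative ring of coefficients (Corollary \ref{rings}). Once the products $qg$ with $\deg(g)<n$ are added to the test, it also holds in every skew polynomial ring over a division ring (Theorem \ref{skew}).

The sufficiency of \textbf{(c)} comes from the next two results.

\begin{Teo}\label{extension}
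For every $n\geq1$, every partial valuation $K[x]_n\lra\Gamma_\infty$ is the restriction of a valuation $K[x]\lra\Gamma_\infty$.
\end{Teo}

The \textbf{truncation} of a valuation $\nu$ at $q$ is the map $\nu_q(f)=\min_i\nu(f_iq^i)$.

\begin{Teo}\label{truncation}
Let $\nu$ be a valuation on $K[x]$ and let $q$ be monic of degree $n\geq1$. Then $\nu_q$ is a valuation if and only if
\begin{equation}\label{slope}
n\nu(f)\leq\deg(f)\,\nu(q)\quad\mbox{for every monic }f\mbox{ with }0<\deg(f)<n.
\end{equation}
\end{Teo}

The closest earlier results are the following. Leloup \cite{Lel} takes essentially \eqref{old} as the definition of a key polynomial, and shows that \eqref{formula} is also multiplicative for a larger class of irreducible polynomials, his weak key polynomials. He also introduces partially multiplicative valuations on simple algebraic extensions of $K$. By Theorem \ref{extension}, all of these come from valuations on $K[x]$. It is known that $\nu_q$ can be a valuation when $q$ is not a key polynomial, and that case is studied in \cite{NSo}. Section 2 of \cite{ABFGNR} decides whether $\nu_q$ is a valuation when $q$ is a MacLane-Vaqui\'e key polynomial for some valuation smaller than $\nu$. The necessity of \eqref{slope} follows from Theorem 3.9 of Nart's paper \cite{Nart}; what we add is its sufficiency for arbitrary $q$. Several of our lemmas adapt arguments of MacLane, Vaqui\'e and Nart to maps which are not known to be valuations. We indicate this where it happens and give all the proofs.

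In Section \ref{seccriterion} we prove the equivalence of \textbf{(a)} and \textbf{(b)}, working directly with skew polynomials. Section \ref{seckey} develops key polynomials for partial valuations, and Section \ref{secextension} uses them to prove Theorem \ref{extension}. Section \ref{sectruncation} contains the proof of Theorem \ref{truncation}, the end of the proof of Theorem \ref{main}, and the examples. In Section \ref{secmlv} we find, for a given $\mu$, all pairs $(q,\gamma)$ for which $\mu'$ is a valuation. Apart from new expansions of a valuation which is already determined by $\mu$, they are exactly the ordinary and the limit augmentations.

\section{The multiplicativity criterion}\label{seccriterion}
In this section $R=D[x;\sigma,\delta]$ is a skew polynomial ring \cite{Ore}. Here $D$ is a division ring, $\sigma$ is an endomorphism of $D$ and $\delta$ is a $\sigma$-derivation. The elements of $R$ are the sums $\sum b_ix^i$ with $b_i\in D$, and $xb=\sigma(b)x+\delta(b)$. Real valuations on these rings are studied in \cite{GMR}. The reader may keep in mind $R=K[x]$.

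Let $R_n$ be the left $D$-vector space of polynomials of degree smaller than $n$. Degrees add in products, and a product of monic polynomials is monic. If $q$ is monic of degree $n\geq1$, every $f\in R$ is uniquely of the form $aq+c$ with $c\in R_n$; we call $c$ the remainder. Hence $q$-expansions $f=\sum f_iq^i$ exist and are unique. For a map $\mu$ whose domain contains $R_n$, we denote the map \eqref{formula} by $[\mu;q,\gamma]$. If $\mu(q)$ is defined and finite, we put $\mu_q=[\mu;q,\mu(q)]$.

\begin{Teo}\label{skew}
Let $q\in R$ be monic of degree $n\geq1$, let $\gamma\in\Gamma$, and let $\mu:R_n\lra\Gamma_\infty$ satisfy \textbf{(V2)} and \textbf{(V3)}. Then $\eta=[\mu;q,\gamma]$ is a valuation on $R$ if and only if
\begin{equation}\label{test}
\eta(fg)=\eta(f)+\eta(g)\quad\mbox{for all }f\in R_n\cup\{q\}\mbox{ and }g\in R_n.
\end{equation}
\end{Teo}

The idea is to find a polynomial $P$, possibly of smaller degree than $q$, which satisfies a strict condition like \eqref{old} and defines the same map. We need some preparation.

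\begin{Lema}\label{basic}
In the situation of Theorem \ref{skew}, the map $\eta$ extends $\mu$, satisfies \textbf{(V2)}, and $\eta(fq)=\eta(f)+\gamma$ for all $f\in R$. If \eqref{test} holds, then moreover:
\begin{description}
\item[(i)] $\eta(fg)\geq\eta(f)+\eta(g)$ for all $f,g\in R$;
\item[(ii)] $n\eta(f)\leq\deg(f)\,\gamma$ for every monic $f\in R$;
\item[(iii)] $\eta(f)\neq\infty$ for every $f\neq0$;
\item[(iv)] $\eta(-f)=\eta(f)$, and hence $\eta(f+g)=\eta(f)$ whenever $\eta(f)<\eta(g)$.
\end{description}
\end{Lema}
\begin{proof}
Expansions are added coefficientwise, and right multiplication by $q$ shifts them. This gives the first sentence. Assume \eqref{test}. For $h\in R_n\cup\{q\}$ and $g=\sum g_jq^j$ we have
\[
\eta(hg)\geq\min_j\{\eta(hg_j)+j\gamma\}=\eta(h)+\eta(g).
\]
Repeating this gives $\eta(f_iq^ig)\geq\mu(f_i)+i\gamma+\eta(g)$ for $f_i\in R_n$, and \textbf{(i)} follows from \textbf{(V2)}.

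If $f$ is monic of degree $j$, then $\deg(f^n-q^j)<nj$. So the coefficient of $q^j$ in the expansion of $f^n$ is $1$, and $n\eta(f)\leq\eta(f^n)\leq j\gamma$. This is \textbf{(ii)}.

For $b\in D\setminus\{0\}$ we have $\mu(b)+\mu(b^{-1})=0$. Every nonzero element of $R_n$ is such a $b$ times a monic polynomial, so its value is finite by \eqref{test} and \textbf{(ii)}. This proves \textbf{(iii)}. Finally $2\mu(-1)=0$, so $\mu(-f)=\mu(f)$ on $R_n$, and \textbf{(iv)} follows.
\end{proof}

\begin{Def}\label{defkey}
Let $P\in R$ be monic of degree $m\geq1$. Let $\mu$ be a map which is defined at least on $R_m\cup\{P\}$ and satisfies \textbf{(V2)} and \textbf{(V3)} on $R_m$. We call $P$ a \textbf{key polynomial} for $\mu$ if $\mu(P)\neq\infty$ and the following hold for all nonzero $f,g\in R_m$.
\begin{description}
\item[(P1)] If $fg=aP+c$ with $a,c\in R_m$, then $\mu(c)=\mu(f)+\mu(g)<\mu(a)+\mu(P)$.
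\item[(P2)] If $Pg=aP+c$ with $a,c\in R_m$, then $\mu(a)=\mu(g)$ and $\mu(c)\geq\mu(g)+\mu(P)$.
\end{description}
\end{Def}

In $K[x]$ condition \textbf{(P2)} is automatic, and this is essentially Leloup's definition. It is compared in \cite{Lel} with the definition of \cite{DMS} and \cite{NS}, which we will not use.

\begin{Obs}\label{bijective}
If $P$ satisfies \textbf{(P1)} and $0\neq g\in R_m$, then the map $R_m\lra R_m$ which sends $f$ to the remainder $c$ of $fg$ is bijective. Indeed, it is left $D$-linear, and it is injective because $\mu(c)\neq\infty$ for $f\neq0$.
\end{Obs}

Let $P$ be a key polynomial of degree $m$ for $\mu$, and put $\rho=\mu_P$. For a nonzero $f$ with $P$-expansion $\sum f_iP^i$, let $d(f)$ be the largest $i$ such that $\mu(f_i)+i\mu(P)=\rho(f)$. Clearly $m\,d(f)\leq\deg(f)$. For $K[x]$, the next proposition is Theorem 1.1 of \cite{Nov} together with Corollary 3.4 of \cite{Nart}, and the lemma after it is contained in Proposition 2.3, Proposition 3.7 and Theorem 3.9 of \cite{Nart}.

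\begin{Prop}\label{keyval}
The map $\rho$ is a valuation on $R$, finite on $R\setminus\{0\}$. For nonzero $f,g$ we have $d(fg)=d(f)+d(g)$, and $d(f)=d(g)$ if $\rho(f-g)>\rho(f)$.
\end{Prop}
\begin{proof}
Order $\Gamma\times\Z$ lexicographically, identify $\Gamma$ with $\Gamma\times\{0\}$, and put $\beta=(\mu(P),-1)$ and $\tilde\rho=[\mu;P,\beta]$. Conditions \textbf{(P1)} and \textbf{(P2)} give \eqref{test} for $\tilde\rho$, with $P$ in place of $q$, so Lemma \ref{basic} applies to $\tilde\rho$. For $f\neq0$ we have
\[
\tilde\rho(f)=(\rho(f),-d(f)),
\]
and the minimum defining $\tilde\rho(f)$ is attained only once. Thus $f=f_iP^i+f'$ with $i=d(f)$ and $\tilde\rho(f')>\tilde\rho(f)$. Write a nonzero $g$ in the same way, as $g=g_jP^j+g'$. For a nonzero $h\in R_m\cup\{P\}$,
\[
\tilde\rho(hg_jP^j)=\tilde\rho(hg_j)+j\beta=\tilde\rho(h)+\tilde\rho(g)<\tilde\rho(hg'),
\]
so $\tilde\rho(hg)=\tilde\rho(h)+\tilde\rho(g)$. Applying this repeatedly, we get
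\[
\tilde\rho(f_iP^ig)=\tilde\rho(f)+\tilde\rho(g)<\tilde\rho(f'g).
\]
Hence $\tilde\rho$ is a valuation, and its two coordinates give the assertions on products. If $\rho(f-g)>\rho(f)$, then $\tilde\rho(f-g)>\tilde\rho(f)$, so $\tilde\rho(f)=\tilde\rho(g)$.
\end{proof}

\begin{Lema}\label{weight}
For every monic $q$ of degree $n\geq1$ we have $m\rho(q)\leq n\rho(P)$, and
\[
m\rho(q)=n\rho(P)\iff n=m\,d(q)\iff\rho=\rho_q.
\]
\end{Lema}
\begin{proof}
The last term of the $P$-expansion of $q^m$ is $P^n$. So $m\rho(q)\leq n\rho(P)$, with equality exactly when $d(q^m)=n$, that is, when $m\,d(q)=n$.

Assume that $n=m\,d(q)$, and let $f=\sum f_iq^i$ be a $q$-expansion. If $f_i\neq0$, then $d(f_i)<d(q)$. Hence the integers $d(f_iq^i)=d(f_i)+i\,d(q)$ are pairwise distinct, and so are the values $\tilde\rho(f_iq^i)$. Therefore $\tilde\rho(f)=\min_i\tilde\rho(f_iq^i)$, which gives $\rho(f)=\rho_q(f)$.

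If $\rho=\rho_q$, then Lemma \ref{basic} \textbf{(ii)} gives $n\rho(P)\leq m\rho(q)$, so equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{skew}]
Only the sufficiency of \eqref{test} needs proof. Put $T=R_n\cup\{q\}$. By \eqref{test} and Lemma \ref{basic}, $\eta(fg)=\eta(f)+\eta(g)$ for all $f,g\in T$. The same lemma shows that
\[
{\rm gr}_\eta(R)=\bigoplus_{\alpha\in\Gamma}\{f\mid\eta(f)\geq\alpha\}/\{f\mid\eta(f)>\alpha\}
\]
is an associative graded ring, although we do not yet know that it is a domain. For $f\neq0$, let $\inv(f)$ be the class of $f$ in degree $\eta(f)$. Then $\inv(f)=\inv(g)$ means that $\eta(f-g)>\eta(f)$, and $\inv(fg)=\inv(f)\inv(g)$ for nonzero $f,g\in T$. For $1\leq j\leq n$ put
\[
U_j=\{\inv(f)\mid 0\neq f\in R_j\}.
\]
The set $U_1$ is a group under multiplication. Let $m$ be the largest $j\leq n$ for which $U_j$ is a group.

\emph{Step 1: there is a monic $P\in T$ of degree $m$ with $\inv(P)\notin U_m$.} If $m=n$, take $P=q$, noting that $\eta(q-r)\leq\gamma$ for all $r\in R_n$. If $m<n$, then $U_{m+1}\neq U_m$, so $\inv(bP)\notin U_m$ for some nonzero $b\in D$ and some monic $P$ of degree $m$. Since $\inv(b)\in U_m$, this $P$ works.

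As $U_m$ is a group, neither $\inv(aP)$ nor $\inv(Pa)$ lies in $U_m$ when $0\neq a\in R_m$. It follows that
\begin{equation}\label{orth}
\eta(aP+c)=\min\{\eta(a)+\eta(P),\eta(c)\}\quad\mbox{for all }a,c\in R_m,
\end{equation}
because otherwise we would have $\inv(aP)=\inv(-c)$.

\emph{Step 2: $P$ is a key polynomial for $\eta$.} Take nonzero $f,g\in R_m$ and write $fg=aP+c$. Since $U_m$ is closed under products, $\eta(fg-c')>\eta(fg)$ for some $c'\in R_m$. Applying \eqref{orth} to $fg-c'=aP+(c-c')$, we get $\eta(a)+\eta(P)>\eta(fg)$. Hence $\eta(c)=\eta(fg)$, and \textbf{(P1)} holds.

Now write $Pg=aP+c$. By \eqref{orth}, $\eta(a)\geq\eta(g)$ and $\eta(c)\geq\eta(P)+\eta(g)$. If $\eta(a)>\eta(g)$, then $\inv(Pg)=\inv(c)\in U_m$, which is false. So \textbf{(P2)} holds. By Proposition \ref{keyval}, $\rho=\eta_P$ is a valuation.

\emph{Step 3: $\rho$ and $\eta$ agree on $T$.} We have $\rho\leq\eta$ by Lemma \ref{basic} \textbf{(i)}, with equality on $R_{m+1}$ by \eqref{orth}. Suppose that $\rho(\phi)<\eta(\phi)$ for some $\phi\in T$, and choose $\phi$ of smallest degree $e$. Then $m<e\leq n$, the two maps agree on $R_e$, and we may take $\phi$ monic. Let $f,g\in R_e$ be nonzero and write $fg=a\phi+c$ with $a,c\in R_e$. If $a\neq0$, then
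\[
\eta(fg-c)=\eta(a)+\eta(\phi)>\rho(a\phi)\geq\min\{\rho(fg),\rho(c)\}=\min\{\eta(fg),\eta(c)\}.
\]
This forces $\eta(c)=\eta(fg)<\eta(a)+\eta(\phi)$, which is also true if $a=0$. Thus $\phi$ satisfies \textbf{(P1)}, and $\inv(f)\inv(g)=\inv(c)\in U_e$. By Remark \ref{bijective}, for each $g$ we can choose $f$ so that $c=1$. So $U_e$ is a monoid in which every element has a left inverse. It is therefore a group, against the maximality of $m$.

\emph{Step 4: $\rho=\eta$.} By Step 3 and Lemma \ref{basic} \textbf{(ii)},
\[
n\rho(P)=n\eta(P)\leq m\gamma=m\rho(q).
\]
Lemma \ref{weight} now gives $\rho=\rho_q$, and $\rho_q=[\mu;q,\gamma]=\eta$ by Step 3.
\end{proof}

In $K[x]$, condition \eqref{test} is automatic for $f=q$ and is \eqref{M} for $f\in K[x]_n$. So \textbf{(a)} and \textbf{(b)} of Theorem \ref{main} are equivalent.

\begin{Obs}
In $K[x]$ nothing is lost by taking $q$ monic. Both \textbf{(a)} and \textbf{(b)} imply that $\mu(bf)=\mu(b)+\mu(f)$ for $b\in K$. Given this, neither $\mu'$ nor \eqref{M} changes when $(q,\gamma)$ is replaced by $(bq,\gamma+\mu(b))$ with $b\neq0$.
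\end{Obs}

\begin{Cor}\label{rings}
The equivalence of \textbf{(a)} and \textbf{(b)} in Theorem \ref{main} holds with $K$ replaced by any commutative ring $A$.
\end{Cor}
\begin{proof}
Assume \textbf{(b)}. Then $\mu(bf)=\mu(b)+\mu(f)$ for $b\in A$ and $f\in A[x]_n$. Hence $\mathfrak p=\{b\in A\mid\mu(b)=\infty\}$ is a prime ideal, and $\mu$ is infinite on the polynomials with coefficients in $\mathfrak p$. Let $K$ be the fraction field of $A/\mathfrak p$ and let $\pi:A[x]\lra K[x]$ be the natural map. The rule
\[
\overline\mu\bigl(\pi(f)/\pi(b)\bigr)=\mu(f)-\mu(b)\qquad(f\in A[x]_n,\ b\in A\setminus\mathfrak p)
\]
defines a map on $K[x]_n$. Since $\pi$ carries $q$-expansions to $\pi(q)$-expansions, $\overline\mu$ satisfies \textbf{(V2)}, \textbf{(V3)} and \eqref{M} for $\pi(q)$. Therefore $\mu'=[\overline\mu;\pi(q),\gamma]\circ\pi$ is a valuation.
\end{proof}

\section{Key polynomials for partial valuations}\label{seckey}
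From now on we work in $K[x]$. In this section $\mu$ is a partial valuation on $K[x]_N$, and key polynomials are key polynomials for $\mu$ lying in $K[x]_N$. We say that a key polynomial $P$ \textbf{computes} $f\in K[x]_N$ if $\mu_P(f)=\mu(f)$. Our aim is to show that, as long as $\mu$ is finite, every polynomial is computed by a key polynomial. For valuations this is the completeness theorem of \cite{NS}. The difficulty here is that \textbf{(P1)} involves products on which $\mu$ may not be defined.

\begin{Lema}\label{chain}
Let $P$ and $P'$ be key polynomials.
\begin{description}
\item[(i)] We have $\mu_P\leq\mu$ on $K[x]_N$. A nonzero product $fg\in K[x]_N$ is computed by $P$ if and only if both $f$ and $g$ are.
\item[(ii)] We have $\mu_P\leq\mu_{P'}$ or $\mu_{P'}\leq\mu_P$ on $K[x]$.
\end{description}
\end{Lema}
\begin{proof}
All terms of the $P$-expansion of an element of $K[x]_N$ lie in $K[x]_N$, so $\mu_P\leq\mu$. The rest of \textbf{(i)} follows because $\mu_P(f)$ and $\mu_P(g)$ are finite.

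For \textbf{(ii)}, we may assume that $\deg(P)<\deg(P')$, or that the degrees are equal and $\mu(P)\leq\mu(P')$. In the first case $\mu_{P'}(P)=\mu(P)$. In the second case $\mu_{P'}(P)=\min\{\mu(P'),\mu(P-P')\}\geq\mu(P)$. Since $\mu_{P'}$ is a valuation which agrees with $\mu$ in degree smaller than $\deg(P)$, evaluating it on $P$-expansions gives $\mu_{P'}\geq\mu_P$.
\end{proof}

Let $\rho$ be a valuation on $K[x]$ which is finite on nonzero polynomials. For nonzero $f,g$ we write $f\sim g$ if $\inv(f)=\inv(g)$ in the domain ${\rm gr}_\rho(K[x])$. We write $g\mid_\rho f$ if $\inv(g)$ divides $\inv(f)$, or equivalently if $f\sim gh$ for some $h$. A monic $\phi$ is a \textbf{MacLane-Vaqui\'e key polynomial} for $\rho$ if, for all nonzero $f$ and $g$,
\[
\phi\mid_\rho fg\ \Longrightarrow\ \phi\mid_\rho f\mbox{ or }\phi\mid_\rho g,\qquad\mbox{and}\qquad\phi\mid_\rho f\ \Longrightarrow\ \deg(f)\geq\deg(\phi).
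\]
When $\mu$ is a valuation, the following result is due to MacLane and Vaqui\'e \cite{Vaq}; see also Section 4 of \cite{Nov}.

\begin{Prop}\label{prime}
Let $P$ be a key polynomial and put $\rho=\mu_P$. Assume that $P$ does not compute all of $K[x]_N$, and let $\phi\in K[x]_N$ be monic of smallest degree with $\rho(\phi)<\mu(\phi)$.
\begin{description}
\item[(i)] A nonzero $h\in K[x]_N$ satisfies $\rho(h)<\mu(h)$ if and only if $\phi\mid_\rho h$.
\item[(ii)] $\phi$ is a MacLane-Vaqui\'e key polynomial for $\rho$.
\end{description}
\end{Prop}

The proof needs representatives of controlled degree. Put $m=\deg(P)$, and call a monic polynomial $f$ \textbf{reduced} if $\deg(f)=m\,d(f)$. The next lemma follows the ideas of Section 3 of \cite{Nart}.

\begin{Lema}\label{reduced}
With this notation the following hold.
\begin{description}
\item[(i)] For every nonzero $f\in K[x]$ there are a nonzero $u\in K[x]_m$ and a reduced $f^*$ such that $f\sim uf^*$ and $\deg(uf^*)\leq\deg(f)$. Moreover, $\inv(u)$ is a unit.
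\item[(ii)] Let $\psi$ be reduced and non-constant, and let $h=a\psi+r\neq0$ with $\deg(r)<\deg(\psi)$. Then $\rho(r)\geq\rho(h)$, and
\[
\psi\mid_\rho h\iff\rho(r)>\rho(h)\iff h\sim a\psi.
\]
\end{description}
\end{Lema}
\begin{proof}
Let $f=\sum f_iP^i$ be the $P$-expansion, and put $k=d(f)$ and $u=f_k$. By Remark \ref{bijective} and \textbf{(P1)}, for each nonzero $c\in K[x]_m$ there is $b\in K[x]_m$ with $ub\sim c$. The choice $c=1$ shows that $\inv(u)$ is a unit. For $i<k$ choose $b_i\in K[x]_m$ with $ub_i\sim f_i$, or $b_i=0$ if $f_i=0$, and put $f^*=P^k+\sum_{i<k}b_iP^i$. Every term of
\[
f-uf^*=\sum_{i<k}(f_i-ub_i)P^i+\sum_{i>k}f_iP^i
\]
has value greater than $\rho(f)$. So $f\sim uf^*$, and $d(f^*)=k$ by Proposition \ref{keyval}. Thus $f^*$ is reduced, and $\deg(uf^*)=\deg(f_kP^k)\leq\deg(f)$.

In \textbf{(ii)} we have $\rho=\rho_\psi$ by Lemma \ref{weight}, so $\rho(r)\geq\rho(h)$. If $h\sim s\psi$, then $h-s\psi$ also has remainder $r$, whence $\rho(r)\geq\rho(h-s\psi)>\rho(h)$. The other implications are clear.
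\end{proof}

\begin{proof}[Proof of Proposition \ref{prime}]
Call $h\in K[x]_N$ \emph{deficient} if $\rho(h)<\mu(h)$. No polynomial of degree smaller than $\deg(\phi)$ is deficient. By Lemma \ref{chain} \textbf{(i)}, a nonzero product in $K[x]_N$ is deficient exactly when one of its factors is. Also, if $h,h'\in K[x]_N$, $h\sim h'$ and $h$ is deficient, then so is $h'$, because
\[
\mu(h')\geq\min\{\mu(h),\rho(h-h')\}>\rho(h)=\rho(h').
\]

Write $\phi\sim u\phi^*$ as in Lemma \ref{reduced} \textbf{(i)}. Then $u\phi^*$ lies in $K[x]_N$ and is deficient, while $u$ is not. So $\phi^*$ is deficient, and $\deg(\phi)\leq\deg(\phi^*)=m\,d(\phi)\leq\deg(\phi)$. Hence $\phi$ is reduced. It is not constant, since $P$ computes constants.

To prove \textbf{(i)}, write $h=a\phi+r$ with $\deg(r)<\deg(\phi)$. If $\phi\mid_\rho h$, then $h\sim a\phi$ by Lemma \ref{reduced} \textbf{(ii)}, and $\deg(a\phi)=\deg(h)$. So $h$ is deficient. Conversely, if $h$ is deficient, then $a\neq0$ and $a\phi$ is deficient. Therefore
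\[
\rho(r)=\mu(r)\geq\min\{\mu(h),\mu(a\phi)\}>\min\{\rho(h),\rho(a\phi)\}=\rho(h),
\]
where the last equality comes from $\rho(r)\geq\rho(h)$. Thus $\phi\mid_\rho h$.

By \textbf{(i)}, $\phi$ does not $\rho$-divide any nonzero polynomial of smaller degree. To finish \textbf{(ii)}, fix $g\neq0$ with $\phi\nmid_\rho g$, and let $J$ be the set of nonzero $h\in K[x]$ with $\phi\mid_\rho hg$. We must show that $\phi\mid_\rho h$ for all $h\in J$. The set $J$ contains $\phi$ and contains no constant. Choose $\psi\in J$ of smallest degree. By Lemma \ref{reduced} \textbf{(i)} we may take $\psi$ reduced.

Let $h\in J$ and write $h=a\psi+r$ with $\deg(r)<\deg(\psi)$. If $\rho(r)=\rho(h)$, then $\inv(r)$ equals $\inv(h)$ or $\inv(h)-\inv(a\psi)$. In both cases $r\in J$, which is impossible. So $h\sim a\psi$ by Lemma \ref{reduced} \textbf{(ii)}. For $h=\phi$ this gives $\phi\sim a\psi$ with $\deg(a\psi)=\deg(\phi)$. Then $a\psi$ is deficient and $a$ is not, since $\deg(a)<\deg(\phi)$. Hence $\psi$ is deficient, and $\phi\mid_\rho\psi$ by \textbf{(i)}. As $\psi\mid_\rho h$ for all $h\in J$, we are done.
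\end{proof}

\begin{Prop}\label{complete}
Let $1\leq e\leq N$, and assume that $\mu$ is finite on $K[x]_e\setminus\{0\}$.
\begin{description}
\item[(i)] If $e\geq2$, then every finite subset of $K[x]_e$ is computed by a single key polynomial of degree smaller than $e$.
\item[(ii)] Let $Q\in K[x]_N$ be monic of degree $e$, and assume that no key polynomial of smaller degree computes $Q$. Then $Q$ satisfies \textbf{(P1)}. In particular, $Q$ is a key polynomial if $\mu(Q)\neq\infty$.
\end{description}
\end{Prop}
\begin{proof}
We use induction on $e$. For $e=1$, \textbf{(ii)} is clear because $a=0$ in \textbf{(P1)}. Let $e\geq2$. By the induction hypothesis, every non-constant monic element of $K[x]_e$ is either a key polynomial, and then computes itself, or is computed by a key polynomial of smaller degree. Constants are computed by every key polynomial. Now \textbf{(i)} follows from Lemma \ref{chain}, by taking the largest of finitely many valuations $\mu_P$.

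For \textbf{(ii)}, take nonzero $f,g\in K[x]_e$ and write $fg=aQ+c$ with $a,c\in K[x]_e$. Choose a key polynomial $P$ of degree smaller than $e$ which computes $f,g,a$ and $c$, and put $\rho=\mu_P$. Then $\rho(Q)<\mu(Q)$. For $\phi$ as in Proposition \ref{prime}, we have $\phi\mid_\rho Q$ and $\phi\nmid_\rho fg$, and also $\phi\nmid_\rho c$ if $c\neq0$. If $\rho(c)>\rho(fg)$, then $fg\sim aQ$. If $\rho(c)<\rho(fg)$, then $c\sim-aQ$. Both are impossible, so
\[
\mu(c)=\rho(c)=\rho(fg)=\mu(f)+\mu(g)\neq\infty.
\]
If $a\neq0$, it follows that $\mu(c)\leq\rho(aQ)<\mu(a)+\mu(Q)$. For $a=0$ the inequality in \textbf{(P1)} is trivial.
\end{proof}

\section{Proof of Theorem \ref{extension}}\label{secextension}
Suppose first that $n\geq2$ and that $\mu$ is a partial valuation on $K[x]_n$ which is finite on nonzero polynomials. Put
\[
\mathcal F=\{\mu_P\mid P\in K[x]_n\mbox{ is a key polynomial for }\mu\}.
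\]
By Section \ref{seckey}, this is a nonempty totally ordered set of valuations on $K[x]$. A polynomial $h$ is \textbf{stable} if the set $\{\rho(h)\mid\rho\in\mathcal F\}$ has a largest element, which we then denote by $\mu_{\mathcal F}(h)$. On any finite set of stable polynomials, $\mu_{\mathcal F}$ agrees with all sufficiently large $\rho\in\mathcal F$. By Proposition \ref{complete} \textbf{(i)}, the elements of $K[x]_n$ are stable and $\mu_{\mathcal F}$ extends $\mu$. The next lemma is the argument behind Vaqui\'e's limit augmentations.

\begin{Lema}\label{limit}
Let $Q$ be a monic polynomial of smallest degree $e$ among those which are not stable. Let $f,g\in K[x]_e$ be nonzero, and write $fg=aQ+c$ with $a,c\in K[x]_e$. Then
\[
\mu_{\mathcal F}(c)=\mu_{\mathcal F}(f)+\mu_{\mathcal F}(g)\leq\mu_{\mathcal F}(a)+\rho(Q)
\]
for all sufficiently large $\rho\in\mathcal F$.
\end{Lema}
\begin{proof}
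For large $\rho$, the values of $f,g,a$ and $c$ are those given by $\mu_{\mathcal F}$. If $\rho(c)\neq\rho(fg)$ for these $\rho$, then $a\neq0$ and $\rho(Q)=\min\{\rho(c),\rho(fg)\}-\rho(a)$ does not depend on $\rho$. This would make $Q$ stable. So $\rho(c)=\rho(fg)$, and consequently $\rho(aQ)\geq\rho(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Let $\mu$ be any partial valuation on $K[x]_n$. If $n=1$, then $h\mapsto\mu(h(0))$ is the required valuation, so let $n\geq2$.

Suppose that $\mu$ is infinite at some nonzero polynomial, and let $Q$ be a monic one of smallest degree. Then $Q$ is not constant, and no key polynomial computes it. By Proposition \ref{complete} \textbf{(ii)}, $Q$ satisfies \textbf{(P1)}. Hence $\nu(h)=\mu(h\bmod Q)$ is a valuation on $K[x]$, where $h\bmod Q$ is the remainder of $h$. It extends $\mu$, because $\mu$ is infinite on the multiples of $Q$ in $K[x]_n$.

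Suppose now that $\mu$ is finite on nonzero polynomials. If every polynomial is stable, then $\mu_{\mathcal F}$ is a valuation extending $\mu$. Otherwise, take $Q$ as in Lemma \ref{limit}. Then $\nu(h)=\mu_{\mathcal F}(h\bmod Q)$ is a valuation by that lemma, and it extends $\mu$ because $\deg(Q)\geq n$.
\end{proof}

\section{Truncations and the end of the proof of Theorem \ref{main}}\label{sectruncation}
\begin{proof}[Proof of Theorem \ref{truncation}]
If $\nu(q)=\infty$, then $\nu_q=\nu$ and \eqref{slope} is trivial. Let $\nu(q)\neq\infty$. If $\nu_q$ is a valuation, then \eqref{slope} holds by Lemma \ref{basic} \textbf{(ii)}.

Conversely, assume \eqref{slope}. Then $\nu$ is finite on $K[x]_n\setminus\{0\}$. We apply Section \ref{seckey} to the restriction of $\nu$ to $K[x]_{n+1}$. If no key polynomial of degree smaller than $n$ computes $q$, then $q$ is a key polynomial by Proposition \ref{complete} \textbf{(ii)}, and $\nu_q$ is a valuation by Proposition \ref{keyval}.

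Otherwise, take $f,g\in K[x]$. By Proposition \ref{complete} \textbf{(i)} and Lemma \ref{chain}, there is a key polynomial $P$ of degree $m<n$ which computes $q$ and all the coefficients of the $q$-expansions of $f$, $g$ and $fg$. Put $\rho=\nu_P$. By \eqref{slope},
\[
n\rho(P)=n\nu(P)\leq m\nu(q)=m\rho(q),
\]
so $\rho=\rho_q$ by Lemma \ref{weight}. Hence $\nu_q$ agrees with $\rho$ at $f$, $g$ and $fg$, and $\nu_q(fg)=\nu_q(f)+\nu_q(g)$. The other axioms follow from Lemma \ref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We know that \textbf{(a)} and \textbf{(b)} are equivalent, and they imply \textbf{(c)} by Lemma \ref{basic} \textbf{(ii)}. Assume \textbf{(c)}. We claim that $\mu'$ is a partial valuation on $K[x]_{n+1}$. Only \textbf{(V1)} needs checking, for nonzero $f,g$ with $\deg(fg)\leq n$. If $f,g\in K[x]_n$, it is \eqref{M}. Otherwise one factor is a constant $b$ and the other is $b'q+r$ with $b'\in K$ and $r\in K[x]_n$. Then, again by \eqref{M},
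\[
\mu'\bigl(b(b'q+r)\bigr)=\min\{\mu(bb')+\gamma,\mu(br)\}=\mu(b)+\mu'(b'q+r).
\]
By Theorem \ref{extension}, some valuation $\nu$ on $K[x]$ agrees with $\mu'$ on $K[x]_{n+1}$. Then $\mu'=\nu_q$, and this is a valuation by Theorem \ref{truncation}.
\end{proof}

The next corollary, applied to $\nu=\mu'$, shows that the valuations covered by \eqref{old} are those for which the inequality in \textbf{(c)} is strict for all non-constant $f$.

\begin{Cor}
In the situation of Theorem \ref{truncation}, assume that $\nu(q)\neq\infty$. Then $q$ is a key polynomial for $\nu$ if and only if all the inequalities in \eqref{slope} are strict.
\end{Cor}
\begin{proof}
If $q$ is a key polynomial, apply Lemma \ref{weight} to the valuation $\nu_q$ and a monic $f$ with $0<\deg(f)<n$. Since $d(f)=0$, the inequality is strict. Conversely, if a key polynomial $P$ of degree $m<n$ computes $q$, then $m\nu(q)\leq n\nu(P)$ by the same lemma. Strict inequalities exclude this, and Proposition \ref{complete} \textbf{(ii)} applies.
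\end{proof}

We now show that the pairs with $\deg(f)=\deg(g)=n-1$ cannot be left out of \textbf{(b)}, and that the inequality cannot be left out of \textbf{(c)}.

\begin{Exa}\label{sharp}
Let $n\geq3$ and $m=n-1$. Take $\Gamma=\Q$ and $K=k(t)$ with the $t$-adic valuation $v$. Consider the monomial valuation $\lambda=[v;x,1/m]$ and the polynomial $P=x^m-t$. For $f\in K[x]_m$, the value $\lambda(f)$ is the $t$-adic value of $f(t^{1/m})$. So if $f,g\in K[x]_m$ are nonzero and $fg=aP+c$, then
\[
\lambda(c)=\lambda(fg)\leq\lambda(aP)=\lambda(a)+1.
\]
Therefore $\rho=[\lambda;P,2]$ is a valuation.

Put $q=xP$ and $\gamma=2+1/m$, and let $\mu$ be the restriction of $\rho$ to $K[x]_n$. A polynomial $f$ of degree at most $2n-3=2m-1$ can be written as
\[
f=r+(b+xh)P=(r+bP)+hq,\qquad r\in K[x]_m,\ b\in K,\ h\in K[x]_{m-1}.
\]
Hence $\mu'(f)=\min\{\lambda(r),v(b)+2,\lambda(xh)+2\}=\rho(f)$. Thus $\mu'$ is multiplicative on all products of degree at most $2n-3$. However, $P^2=-tP+x^{m-1}q$, so
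\[
\mu'(P^2)=3<4=2\mu'(P).
\]
\end{Exa}

The last example shows that the products $qg$ are needed in Theorem \ref{skew}, and that Theorem \ref{extension} fails for skew polynomials.

\begin{Exa}
Let $k$ have characteristic $2$, let $D=k(t)$ with $v=-\deg$, and let $\sigma$ be the identity and $\delta=d/dt$. Since $\delta^2=0$, the polynomial $q=x^2-t$ commutes with $D$. Put $\gamma=1$ and
\[
\mu(b_0+b_1x)=\min\{v(b_0),v(b_1)-1/2\},
\]
which is the value of $b_0+b_1\sqrt t$ in $k(\sqrt t)$. For nonzero $f=f_0+f_1x$ and $g=g_0+g_1x$ we have
\[
fg=f_1g_1q+\bigl(f_0g_0+tf_1g_1+(f_0g_1+f_1g_0)x\bigr)+f_1\bigl(\delta(g_0)+\delta(g_1)x\bigr).
\]
The middle term is the product computed in $k(\sqrt t)$, so it has value $\mu(f)+\mu(g)$. The other two terms have larger value under $\eta=[\mu;q,\gamma]$, because $v(f_1)>\mu(f)$, $v(g_1)>\mu(g)$ and $v(\delta(b))\geq v(b)+1$. Hence $\eta$ is multiplicative on $R_2\times R_2$, and it is a partial valuation on $R_3$. But $qx-xq=1$, so no valuation on $R$ takes the values $1$ at $q$ and $-1/2$ at $x$.
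\end{Exa}

\section{Relation with MacLane-Vaqui\'e key polynomials}\label{secmlv}
We now fix $\mu$ and describe all the pairs $(q,\gamma)$ which give a valuation. For $n=1$, Theorem \ref{main} says that every pair does, provided that $\mu$ is a valuation on $K$. For $n\geq2$, it is necessary that $\mu$ be a partial valuation which is finite on nonzero polynomials (Lemma \ref{basic}). The family $\mathcal F$ of Section \ref{secextension} is then defined, and it depends only on $\mu$.

\begin{Teo}\label{classification}
Let $n\geq2$ and let $\mu$ be a partial valuation on $K[x]_n$, finite on nonzero polynomials. Let $q$ be monic of degree $n$ and let $\gamma\in\Gamma$.
\begin{description}
\item[(i)] Assume that $\mathcal F$ has a largest element $\rho$. Then $\mu'$ is a valuation if and only if either $\gamma=\rho(q)$ and $\rho=\rho_q$, or $\gamma>\rho(q)$ and $q$ is a MacLane-Vaqui\'e key polynomial for $\rho$.
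\item[(ii)] Assume that $\mathcal F$ has no largest element. Then $\mu'$ is a valuation if and only if $q$ is not stable and $\gamma>\rho(q)$ for every $\rho\in\mathcal F$.
\end{description}
\end{Teo}
\begin{proof}
If $\mu'$ is a valuation, then each element of $\mathcal F$ is a truncation of $\mu'$, and so is at most $\mu'$.

In case \textbf{(i)}, $\rho$ extends $\mu$. Suppose that $\mu'$ is a valuation, so that $\gamma\geq\rho(q)$. If $\gamma=\rho(q)$, then $\mu'=\rho_q\leq\rho\leq\mu'$. If $\gamma>\rho(q)$, then $q$ is a MacLane-Vaqui\'e key polynomial for $\rho$, by Proposition \ref{prime} applied to the restriction of $\mu'$ to $K[x]_{n+1}$.

Conversely, the first alternative gives $\mu'=\rho$. Under the second, take nonzero $f,g\in K[x]_n$ with $fg=aq+c$. Then $q\nmid_\rho fg$, and $q\nmid_\rho c$ if $c\neq0$. As in the proof of Proposition \ref{complete}, we get $\rho(c)=\rho(fg)\leq\rho(aq)$. So \eqref{M} holds and Theorem \ref{main} applies.

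In case \textbf{(ii)}, suppose that $\mu'$ is a valuation and take $\rho\in\mathcal F$. If $\rho$ extended $\mu$, every element of $\mathcal F$ would be a truncation of $\rho$, and $\rho$ would be the largest. So there is a monic $\phi\in K[x]_n$ with $\rho(\phi)<\mu(\phi)$, which we take of smallest degree. Write $q=a\phi+r$ with $\deg(r)<\deg(\phi)$. Then
\[
\min\{\gamma,\rho(r)\}=\min\{\gamma,\mu(r)\}=\mu'(q-r)=\mu'(a\phi)>\rho(a\phi).
\]
Hence $\rho(q)=\rho(a\phi)$, and this value is smaller than both $\gamma$ and $\rho(r)$. Choose $\rho'\in\mathcal F$ with $\rho'\geq\rho$ and $\rho'(\phi)=\mu(\phi)$. Then
\[
\rho'(q)\geq\min\{\rho'(a\phi),\rho'(r)\}>\rho(q).
\]
Since $\rho$ was arbitrary, $q$ is not stable.

Conversely, if $q$ is not stable, then it has the smallest degree among such polynomials, because all of $K[x]_n$ is stable. Lemma \ref{limit} and the hypothesis on $\gamma$ give \eqref{M}, so $\mu'$ is a valuation.
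\end{proof}

\begin{Obs}
The two alternatives in \textbf{(i)} give $\rho$ itself and MacLane's augmented valuations of $\rho$. In \textbf{(ii)}, $q$ is a limit MacLane-Vaqui\'e key polynomial for $\mathcal F$, in the sense of being monic of smallest degree among the polynomials which are not stable, and $\mu'$ is Vaqui\'e's limit augmentation. That these constructions give valuations is classical (\cite{Mac}, \cite{Vaq}; see Theorems 5.3 and 5.18 of \cite{Nov}). Theorem \ref{classification} is the converse: formula \eqref{formula} gives a valuation in no other case.
\end{Obs}

\end{document}
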